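# Bouncing ball dynamics: birth of cycles of every period and the onset of bouncing for sinusoidal motion of the table

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inelastic ball bouncing on a sinusoidally moving table is studied with the exact impact map. For table accelerations not exceeding gravity, a minimax formula gives the onset of cycles with any number of impacts. Apart from finitely many amplitudes for each type of cycle, the onset is proved to be a tangent bifurcation that creates a stable cycle. Explicit critical amplitudes are derived for all $k$-cycles near the elastic limit and for fast 3-cycles. Finally, the parameters for which every motion ends at rest on the table are determined exactly.

## 1 Introduction

This paper concerns a ball that falls under gravity onto a periodically moving table and rebounds with coefficient of restitution $R$. It is one of the basic nonsmooth dynamical systems, in which periodic motions coexist with chattering and chaos [1–4].

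For sinusoidal motion of the table the time of the next impact solves a transcendental equation, and exact results mostly concern fixed points and their period doubling [2, 4]. Okniński and Radziszewski [5] went further, both for the sinusoidal model $\mathcal M_S$ and for a piecewise cubic model $\mathcal M_C$. They wrote down double-root conditions for the onset of low velocity 2- and 3-cycles and of a high velocity 3-cycle, and solved them numerically at $R=0.85$. Their conclusion that such cycles are born in tangent bifurcations rests on these computations. Later work treats period doubling for polynomial tables [6] and periodic motions of a fast elastic ball [7].

A related question is when the ball must stop. Let $\Gamma$ be the ratio of the peak acceleration of the table to gravity. The global criteria known to us [8, 9] compare the extreme values of the effective gravity. For the sinusoid they guarantee rest when $\Gamma<(1-R^2)/(1+R^2)$.

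In the present work we prove the following for $\mathcal M_S$.

1. For $\Gamma\le1$, cycles with $k$ impacts in $p$ periods exist exactly when $R$ is at least a minimax value. For each coprime $p,k$ and all but finitely many amplitudes, they are born there in a tangent bifurcation (Theorem 1).
2. Near $R=1$ the critical amplitude is asymptotic to an explicit, finite multiple of $(1-R)^{1/k}$, for every $k$ (Theorem 2).
3. For every $0<R<1$, each sufficiently fast fixed point is accompanied by 3-cycles, with an explicit onset (Theorem 3).
4. Every motion ends at rest if and only if $\Gamma\le1$ and $\Gamma<\pi(1-R)/(1+R)$ (Theorem 4).

The paper is organized as follows. Section 2 reduces the map to a recurrence for impact times, and Section 3 treats fixed points and stability. Low velocity $k$-cycles are studied in Section 4 and high velocity 3-cycles in Section 5. Section 6 deals with chattering, and Section 7 is a summary. Three elementary inequalities are proved in the Appendix.

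## 2 Bouncing ball: equations for impact times

We use the nondimensional Poincaré map of [5]:

$$
\begin{aligned}
\gamma Y(T_{j+1})&=\gamma Y(T_j)-\Delta_{j+1}^2+\Delta_{j+1}V_j,\\
V_{j+1}&=-RV_j+2R\Delta_{j+1}+\gamma(1+R)\dot Y(T_{j+1}).
\end{aligned}\tag{1}
$$

Here $T_j$ is the time of an impact, $V_j$ is the velocity just after it, $\Delta_{j+1}=T_{j+1}-T_j$, and $Y(T)=\sin2\pi T$. Gravity equals 2, so $\Gamma=2\pi^2\gamma$. We put

$$
q=\frac{1-R}{1+R},\qquad \gamma_d=\frac1{2\pi^2}\approx0.05066,\qquad \varphi(T)=T^2+\gamma Y(T).
$$

A ball lying on the table stays there as long as $\varphi''\ge0$. It can therefore rest forever exactly when $\gamma\le\gamma_d$.

Consider a flight from time $a$ to time $b$, and let $\Delta=b-a$ and $D=(Y(b)-Y(a))/\Delta$. The height of the ball above the table is the chord of $\varphi$ over $[a,b]$ minus $\varphi$. If $\varphi[a,b]$ denotes the slope of this chord, the relative speeds at take-off and landing are

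$$
\begin{aligned}
W^+(a,b)&=\varphi[a,b]-\varphi'(a)=\Delta+\gamma\big(D-\dot Y(a)\big),\\
W^-(a,b)&=\varphi'(b)-\varphi[a,b]=\Delta+\gamma\big(\dot Y(b)-D\big).
\end{aligned}\tag{2}
$$

Write $W_j^+=W^+(T_j,T_{j+1})$ and $W_j^-=W^-(T_{j-1},T_j)$. Eliminating $V_j$ from (1) gives

$$
F_j(T;R):=W_j^+-RW_j^-=0. \tag{3}
$$

The dependence on the neighbouring impact times is

$$
\frac{\partial F_j}{\partial T_{j-1}}=\frac{RW^+_{j-1}}{\Delta_j},\qquad
\frac{\partial F_j}{\partial T_{j+1}}=\frac{W^-_{j+1}}{\Delta_{j+1}}. \tag{4}
$$

For $\gamma\le\gamma_d$ the function $\varphi$ is strictly convex, so every increasing solution of (3) is a physical motion. Moreover, (2) extends continuously to all real $a,b$, and:

**(M)** $W^\pm(a,b)$ have the sign of $b-a$. The function $W^+$ strictly increases with $b$, and $W^-$ strictly decreases with $a$. Hence $F_j$ strictly increases with $T_{j-1}$ and with $T_{j+1}$.

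A *$(p,k)$-cycle* is a motion with $T_{j+k}=T_j+p$. Cycles that differ by relabelling or by an integer shift of time are identified. The low velocity $k$-cycles of [5] have type $(1,k)$, and the high velocity 3-cycles have type $(3m,3)$.

## 3 Fixed points and stability of cycles

For $T_j=T_*+jm$, Eq. (3) reads $2\pi\gamma\cos2\pi T_*=mq$. Thus the $m$-th fixed point appears at the known value $\gamma=mq/2\pi$ [2, 5].

For any $(p,k)$-cycle with all $W_j^\pm>0$, the product of the two multipliers follows from (3) and (4):

$$
\prod_{j=0}^{k-1}\frac{\partial F_j/\partial T_{j-1}}{\partial F_j/\partial T_{j+1}}=R^k\prod_{j=0}^{k-1}\frac{W_j^+}{W_j^-}=R^{2k}. \tag{5}
$$

We shall use the following standard consequence.

**Lemma 1.** *Let $\mu$ be one of the parameters $R,\gamma$, with $0<R<1$. Suppose that at such a cycle the derivative of $(F_0,\dots,F_{k-1})$ with respect to $(T,\mu)$ has rank $k$. Suppose also that on the resulting regular curve $(T(s),\mu(s))$ of solutions,*
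$$\mu(s)=\mu_0+cs^{2n}+\dots,\qquad c>0,\quad n\ge1 .$$
*Then the multipliers at $s=0$ are $1$ and $R^{2k}$. For small $\mu-\mu_0>0$, one of the two nearby cycles is asymptotically stable and the other is a saddle.*

*Proof.* Let $G$ be the $k$-th iterate of the map with time shifted back by $p$, and let $x(s)$ be its fixed point. Since $\mu'(0)=0$, the vector $x'(0)$ is an eigenvector with eigenvalue 1. By (5) the other eigenvalue is $R^{2k}<1$.

Let $\nu(s)$ be the multiplier near 1 and $l(s)$ its left eigenvector. Differentiating $G(x(s),\mu(s))=x(s)$ gives
$$(1-\nu)\,l\cdot x'=\mu'\;l\cdot\partial_\mu G .$$
At $s=0$ we have $l\cdot x'\neq0$ because the eigenvalue is simple. We also have $l\cdot\partial_\mu G\ne0$, since otherwise the linearized equations would have a second solution, contrary to the rank condition. So $1-\nu$ changes sign together with $\mu'$. ∎

We call this a *tangent bifurcation*, and call it *nondegenerate* if $n=1$.

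## 4 Birth of low velocity $k$-cycles

The arguments for type $(1,k)$ work equally well for type $(p,k)$. Let $\mathcal C$ be the set of strictly increasing sequences with $T_{j+k}=T_j+p$. For $0\le\gamma\le\gamma_d$ define

$$
R_{cr}(\gamma)=\inf_{T\in\mathcal C}\ \max_{0\le j<k}\ \frac{W^+(T_j,T_{j+1})}{W^-(T_{j-1},T_j)}. \tag{6}
$$

**Theorem 1.** *Let $p,k\ge1$ be coprime and $0<\gamma\le\gamma_d$.*

*(a) We have $0<R_{cr}\le1$. For $0<R\le1$, a $(p,k)$-cycle exists if and only if $R\ge R_{cr}$. Cycles of type $(np,nk)$ have the same threshold.*

*(b) If $R_{cr}<1$, there are finitely many $(p,k)$-cycles at $R=R_{cr}$. Each of them undergoes a tangent bifurcation as $R$ increases.*

*(c) $R_{cr}(\gamma)<1$ for all but finitely many $\gamma\in(0,\gamma_d]$.*

The comparison method used for (a) is that of monotone recurrence relations [10]. Minimax thresholds of this kind also occur in the theory of depinning [11].

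### 4.1 The critical coefficient of restitution

*Compactness.* The triples $(T,R,\gamma)\in\mathcal C\times[0,1]\times[0,\gamma_d]$ with $T_0\in[0,1]$ and all $F_j\le0$ form a compact set. Indeed, a limit point has all $\Delta_j\ge0$ and $F_j\le0$. If $\Delta_j=0$, then (M) gives $\Delta_{j+1}=0$, and going round the cycle gives $p=0$, which is false. Also $R>0$ on this set. Hence the infimum (6) is attained and positive as soon as it is known to be at most 1.

*An elastic cycle.* We use Birkhoff's variational argument (cf. [7]), with

$$
h(a,b)=\frac12\int_a^b\big(\varphi'(t)-\varphi[a,b]\big)^2dt,\qquad H(T)=\sum_{j=0}^{k-1}h(T_j,T_{j+1}).
$$

Since $\varphi'-\varphi[a,b]$ has zero mean on $[a,b]$, differentiation gives

$$
\frac{\partial H}{\partial T_j}=\tfrac12\big[(W_j^-)^2-(W_j^+)^2\big]. \tag{7}
$$

The function $H$ is invariant under integer shifts of time. It is therefore bounded on the closure of $\mathcal C$ and has a minimizer $E$ there.

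The quantity $2h$ is the squared error of the best constant approximation to the strictly increasing function $\varphi'$. So $H$ strictly decreases if a repeated time is removed and inserted inside a flight. Thus $E\in\mathcal C$, and by (7) it is a cycle for $R=1$. In particular $R_{cr}\le1$.

*Proof of (a).* In a cycle all ratios in (6) equal $R$, so $R\ge R_{cr}$.

Conversely, let $R_{cr}\le R\le1$ and let $B$ attain (6). Then $F_j(B;R)\le0\le F_j(E;R)$ for all $j$. Shift $E$ by an integer so that $E_j<B_j$ for all $j$, and consider the box $\prod_{j=0}^{k-1}[E_j,B_j]$. By (M), $F_j\ge0$ on the face $T_j=E_j$ and $F_j\le0$ on the face $T_j=B_j$.

The Poincaré–Miranda theorem gives a common zero of all $F_j$ in the box. By (3) and (M), all its $\Delta_j$ have the same sign. Their sum is $p$, so they are positive.

Finally, if $T$ is an $(np,nk)$-cycle, put $B_j=\min_{0\le r<n}(T_{j+rk}-rp)$. Then $B\in\mathcal C$, and (M) gives $F_j(B;R)\le0$. Hence $R\ge R_{cr}$. ∎

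Part (a) uses only that $\varphi$ is $C^1$ and strictly convex. It therefore also holds for $\mathcal M_C$ when $\gamma\le1/(48-8\pi)\approx0.0437$.

### 4.2 The tangent bifurcation

Let $T$ be a cycle at $R=R_{cr}\le1$. By (4), the matrix $J=\partial F/\partial T$ is irreducible and has nonnegative off-diagonal entries. By the Perron–Frobenius theorem it has a simple real eigenvalue $\lambda$ with positive right and left eigenvectors $v$ and $w$.

If $\lambda\ne0$, a small displacement of $T$ along $-\lambda v$ makes every $F_j$ negative, which contradicts (6). Hence $\lambda=0$.

Since $\partial F_j/\partial R=-W_j^-<0$, we have $w\cdot\partial_RF\neq0$. Together with $v_0\neq0$, this shows that the derivative of $F$ with respect to $(T_1,\dots,T_{k-1},R)$ is invertible. The nearby solutions thus form an analytic curve $(T(\theta),R(\theta))$, parametrized by $\theta=T_0$. On it $T_j'>0$ and $R(\theta)\ge R_{cr}$.

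Along any curve of solutions, (3) and (7) give

$$
\frac{dH}{d\theta}=\frac{1-R^2}{2}\sum_{j=0}^{k-1}(W_j^-)^2\,T_j'(\theta). \tag{8}
$$

Suppose that $R(\theta)\equiv R_{cr}$. Then the curve continues to all real $\theta$. Indeed, at a finite endpoint the monotone functions $T_j(\theta)$ converge, and by compactness the limit is again a critical cycle. The analytic curve through it continues the given one, and $R$ remains constant by analyticity.

On the whole curve, the sum in (8) is at least $(W_0^-)^2$, which is bounded away from zero by compactness. Since $H$ is bounded, this forces $R_{cr}=1$.

*Proof of (b).* If $R_{cr}<1$, the function $R(\theta)$ is therefore nonconstant and analytic, and has a local minimum at the critical cycle. Lemma 1 applies. Critical cycles are isolated, so by compactness there are finitely many. ∎

### 4.3 The critical amplitude for every $k$

Let $p,k$ be coprime, and put

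$$\omega=\frac pk,\qquad \zeta=e^{2\pi i\omega},\qquad \kappa=\frac1{2\pi i\omega},\qquad K_n=\kappa(\zeta^n-1).$$

Define real numbers $N_1,\dots,N_k$ and $\eta_1,\dots,\eta_{k-1}$ by the formal series

$$
\begin{gathered}
\sum_{n\ge1} y_nX^n=X\exp\sum_{n\ge1}\eta_nX^n,\\
\sum_{n\ge1} N_nX^n=\sum_{n\ge1} y_nX^n-\operatorname{Re}\frac{\sum_{n\ge1} K_ny_nX^n}{1+\sum_{n\ge1} K_n\eta_nX^n},\\
\eta_n=-\frac{N_n}{4\sin^2\pi n\omega}\quad(n<k).
\end{gathered}\tag{9}
$$

The real part is taken coefficientwise. Since $N_n$ involves only $\eta_1,\dots,\eta_{n-1}$, this is a finite recursion.

**Theorem 2.** *For all coprime $p,k$ we have $N_k\ne0$, and as $\gamma\to0$,*

$$
1-R_{cr}(\gamma)=\frac{|N_k|}{\pi\omega}\,(4\pi^2\gamma)^k\,\big(1+O(\gamma)\big). \tag{10}
$$

*For small $\gamma>0$ there is exactly one $(p,k)$-cycle at $R=R_{cr}$, and there are exactly two for $R_{cr}<R<1$. For $R$ close to 1, the first $(p,k)$-cycles appear with growing $\gamma$ in a nondegenerate tangent bifurcation at*

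$$
\gamma_{cr}=\frac1{4\pi^2}\left(\frac{\pi\omega(1-R)}{|N_k|}\right)^{1/k}\Big(1+O\big((1-R)^{1/k}\big)\Big). \tag{11}
$$

*The smallness conditions and the error terms depend on $p$ and $k$.*

Isolating the highest harmonic, as we do below, is the idea behind the semistandard map [12] and Arnold's estimate of resonance tongues [13].

*Proof. Reduction.* Write $T_j=\theta+j\omega+\xi_j$ with $\sum_{j=0}^{k-1}\xi_j=0$, and treat $(\xi,R)$ as the unknowns. The parameters $\theta,\gamma$ enter (3) analytically and only through $x_\pm=\gamma e^{\pm2\pi i\theta}$.

At $x_\pm=0$ we have the solution $\xi=0$, $R=1$. The linearization there is
$$(\xi,r)\mapsto \xi_{j+1}-2\xi_j+\xi_{j-1}-\omega r,$$
which is invertible. Hence $\xi$ and $R$ are convergent power series in $x_\pm$. At $\gamma=0$ every cycle has $\xi=0$ and $R=1$. By compactness, for small $\gamma$ every cycle with $R\le1$ belongs to this family.

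Uniqueness gives $\xi_j(\theta)=\xi_0(\theta+j\omega)$ and $R(\theta+\omega)=R(\theta)$. So $R$ contains only monomials $x_+^ax_-^b$ with $a\equiv b \pmod k$. Two values of $\theta$ describe the same cycle exactly when they agree modulo $1/k$.

*The highest harmonic.* Put $x_-=0$ and $X=4\pi^2ix_+$. Then $R-1=O(X^k)$. Set $\eta(X)=2\pi i\xi_0$ and $y(X)=Xe^{\eta(X)}$. Multiplied by $2\pi i$, Eq. (3) becomes

$$
\eta(\zeta X)-2\eta(X)+\eta(X/\zeta)-\frac{R-1}{\kappa}=y(X)-\frac{Q(\zeta X,X)+Q(X,X/\zeta)}2+O(X^{k+1}),
$$

where
$$Q(X',X)=\frac{\kappa\,\big(y(X')-y(X)\big)}{1+\kappa\,\big(\eta(X')-\eta(X)\big)} .$$

Since $\kappa(1-\zeta^{-n})=\overline{K_n}$, comparison of the coefficients of order below $k$ gives (9), with real $\eta_n$ by induction. At order $k$ the second difference vanishes, so $R-1=-\kappa N_kX^k+O(X^{k+1})$. Restoring $x_-$, we obtain

$$
R(\theta,\gamma)=1+\rho(\gamma)-2\operatorname{Re}\big(\kappa N_kX^k\big)+O(\gamma^{k+1}), \tag{12}
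$$

where $\rho$ collects the monomials with $a=b\ge1$.

Now integrate (8) over $0\le\theta\le1$. The left side gives zero, and the sum on the right equals $k\omega^2+O(\gamma)$. Hence $\rho=O(\gamma)(|\rho|+\gamma^k)$, that is, $\rho=O(\gamma^{k+1})$.

*Nonvanishing.* Regard $\kappa$ as an indeterminate in the equation above, keeping $\zeta$ fixed. The recursion expresses $N_k$ as a polynomial in $\kappa$ with algebraic coefficients.

At $\kappa=0$ the right side is simply $Xe^\eta$. Put $Z=-X$ and $\eta=\sum e_nZ^n$. For $n<k$ the recursion becomes
$$4\sin^2(\pi n\omega)\,e_n=[Z^{n-1}]\,e^\eta ,$$
where the bracket extracts a coefficient. By induction all these $e_n$ are positive. Therefore $(-1)^{k-1}N_k=[Z^{k-1}]e^\eta>0$ at $\kappa=0$, and the polynomial is not identically zero.

The actual value $\kappa=k/(2\pi ip)$ is transcendental by Lindemann's theorem. It cannot be a root, so $N_k\ne0$.

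*Conclusion.* By (12), the analytic function $(R-1)/\gamma^k$ is a cosine of period $1/k$ in $\theta$, up to an error that is $O(\gamma)$ together with its $\theta$-derivatives. The amplitude of the cosine is $|N_k|(4\pi^2)^k/\pi\omega$.

For small $\gamma$ this function has exactly one minimum and one maximum per period. Both are nondegenerate, and they have opposite signs. This gives (10) and the number of cycles.

The minimum value $R_{cr}$ is analytic in $\gamma$, with negative derivative for small $\gamma>0$. Inverting it gives (11), and Lemma 1 applies with $\mu=\gamma$ and $n=1$. ∎

### 4.4 The low velocity 2-cycle and 3-cycle

For $p=1$, with $\sigma=3\sqrt3/2\pi$, the recursion (9) gives

$$
k=2:\quad N_2=-\frac14\Big(1-\frac4{\pi^2}\Big),\qquad\quad
k=3:\quad N_3=\frac{(2-\sigma)^2(3+2\sigma-4\sigma^2)}{72}.
$$

At $R=0.85$ the leading term of (11) is about $0.032$ for $k=2$ and $0.041$ for $k=3$. The numerical values in [5] are $0.0346$ and $0.0450$. Both are below $\gamma_d$, so they lie in the range covered by Theorem 1.

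### 4.5 Exceptional amplitudes

It remains to prove Theorem 1(c). We follow the continuation argument used for periodic invariant curves of analytic twist maps in [14, 15]. Let
$$S=\{\gamma\in[0,\gamma_d]:R_{cr}(\gamma)=1\}.$$
This set is closed, because $R_{cr}\le1$ is an infimum of continuous functions.

We claim that $\gamma\in S$ if and only if there is a continuous curve $T(\theta)$, $\theta\in\mathbb R$, of elastic cycles with $T_0=\theta$. We also claim that such a curve contains all elastic $(p,k)$-cycles.

If $\gamma\in S$, start the curve of Section 4.2 at the minimizer $E$. Since $R(\theta)\ge1$, Eq. (8) gives $dH/d\theta\le0$. By minimality $H$ is constant to the right of $E$. Hence $R(\theta)\equiv1$, and the curve continues to all $\theta$.

Conversely, given such a curve, let $B\in\mathcal C$ satisfy $F_j(B;R)\le0$ for all $j$, with $R\le1$. Take the largest $\theta$ for which $T_j(\theta)\le B_j$ for all $j$. At an index where equality holds, (M) gives
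$$0=F_j(T(\theta);1)\le F_j(B;1)\le F_j(B;R)\le0 .$$
Thus $R=1$, and equality also holds at the neighbouring indices. So $B=T(\theta)$, which proves both claims. In particular $T(\theta+1)=T(\theta)+1$.

Now let $\gamma_0$ be an accumulation point of $S$. The implicit function theorem, applied along its curve, gives analytic solutions $T(\theta,\gamma)$, $R(\theta,\gamma)$ for all $\theta$ and all $\gamma$ near $\gamma_0$. By compactness, they include every elastic cycle for those $\gamma$.

For $\gamma\in S$ near $\gamma_0$ we therefore have $R(\cdot,\gamma)\equiv1$. By the identity theorem $R\equiv1$, so $S$ contains a relative neighbourhood of $\gamma_0$.

The accumulation points of $S$ thus form an open and closed subset of $[0,\gamma_d]$. By Theorem 2 this subset does not contain $0$. It is therefore empty, and $S$ is finite. ∎

## 5 Birth of high velocity 3-cycles

In this section $R$ is fixed and $\gamma$ may exceed $\gamma_d$.

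**Theorem 3.** *Let $0<R<1$. For every sufficiently large integer $m$, a stable and an unstable 3-cycle with $V_j=m+O(1/m)$ are born in a nondegenerate tangent bifurcation at*

$$
\gamma=\frac m{2\pi}\,\frac{1-R}{1+R}+\frac{2\,(1-R^2+R^4)}{\pi^3(1+R)^2(1-R^2)}\;\frac1m+O(m^{-3}). \tag{13}
$$

*Proof.* Put $\varepsilon=1/m$, $T_j=jm+\varepsilon\xi_j$ and $2\pi\gamma=qm+\varepsilon\delta$. For bounded $\xi_j$ and $\delta$, expansion of (2) gives

$$
\frac{F_j}\varepsilon=(1+q)(\xi_{j+1}-\xi_j)-R(1-q)(\xi_j-\xi_{j-1})-(1+R)\delta+2\pi^2(1-R)\xi_j^2+O(\varepsilon^2).
$$

The remainder is analytic in all variables, including $\varepsilon$. Set
$$x_j=\pi^2(1-R^2)\xi_j,\qquad \alpha=\tfrac12\pi^2(1-R^2)(1+R)^2\delta .$$
Then (3) becomes

$$
x_{j+1}-x_j-R^2(x_j-x_{j-1})=\alpha-x_j^2+O(\varepsilon^2). \tag{14}
$$

At $\varepsilon=0$ this is a Hénon map. Its period-3 threshold is known [16], and we derive it here to check nondegeneracy.

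Let $\zeta=e^{2\pi i/3}$ and $x_j=s+z\zeta^j+\bar z\zeta^{-j}$. At $\varepsilon=0$, Eq. (14) is equivalent to

$$
\alpha=s^2+2|z|^2,\qquad(\Lambda-2s)z=\bar z^2,\qquad \Lambda=\tfrac32(1+R^2)-\tfrac{\sqrt3}2\,i\,(1-R^2).
$$

Since $\Lambda$ is not real, for each real $s$ there are three nonzero solutions $z$. They are relabellings of one cycle and satisfy $|z|=|\Lambda-2s|$. Hence

$$
\alpha=2(1-R^2+R^4)+9\Big(s-\tfrac23(1+R^2)\Big)^2. \tag{15}
$$

The real Jacobian determinant of $z\mapsto(\Lambda-2s)z-\bar z^2$ at these solutions is $-3|z|^2\ne0$. So the implicit function theorem solves (14) for $(z,\alpha)$ in terms of $(s,\varepsilon)$. The parabola (15) changes by $O(\varepsilon^2)$ in $C^2$ near its vertex, and keeps a nondegenerate minimum. Converting the minimum value of $\alpha$ back to $\gamma$ gives (13).

We must check that the ball does not meet the table during a flight. Here $\Delta=m+O(\varepsilon)$ and $D=O(\varepsilon^2)$. At distance $d$ in time from the nearer end of the flight, the height above the table is at least
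$$d(\Delta-d)-\min\{(qm+1)d,\ Cm\},$$
with $C$ independent of $m$. For large $m$ this is positive when $0<d\le\sqrt m$, because $q<1$. It is also positive when $d\ge\sqrt m$, because then $d(\Delta-d)\ge\sqrt m\,\Delta/2$.

Finally $W_j^\pm\ge(1-q)m-1>0$, so Lemma 1 completes the proof. ∎

## 6 Chattering and the onset of bouncing

We now show that, for $\gamma\le\gamma_d$, no sustained motion of any kind precedes the first fixed point.

**Theorem 4.** *Let $0<R<1$. Every motion ends in permanent rest on the table if and only if*

$$
\gamma\le\frac1{2\pi^2}\qquad\text{and}\qquad\gamma<\frac1{2\pi}\,\frac{1-R}{1+R}. \tag{16}
$$

*In that case a ball leaving the table with relative velocity $W_0$ is at rest after a time of at most*

$$
\frac{(1+q)W_0+8\pi\gamma}{2(q-2\pi\gamma)}. \tag{17}
$$

*If $\gamma=q/2\pi\le\gamma_d$, the fixed point with $m=1$ is the only cycle.*

For $R=0.85$ the sharp bound is $\Gamma<0.2547$, while the criterion of [8, 9] gives $\Gamma<0.161$.

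Necessity of (16) is immediate. For $\gamma>\gamma_d$ a resting ball is thrown off the table. For $q/2\pi\le\gamma\le\gamma_d$ the first fixed point exists. From now on we assume $\gamma\le\gamma_d$ and $\beta:=2\pi\gamma\le q$.

### 6.1 Two Lyapunov functions

For an impact at time $T$ with outgoing relative velocity $W$, define

$$
L_c=(1+q)W+q\gamma\dot Y(T)+c\gamma Y(T),\qquad c=2,\,4 .
$$

Consider a flight from $a$ to $b$. Since $(1+q)R=1-q$, Eq. (2) shows that $L_c$ changes by

$$
-2q\Delta+\gamma\big[\dot Y(a)+\dot Y(b)-2D\big]+c\gamma\big[Y(b)-Y(a)\big]
=-2q\Delta+2\beta\cos\big(\pi(a+b)\big)\,f_c(\pi\Delta), \tag{18}
$$

where
$$f_c(x)=\cos x-\frac{\sin x}x+\frac c{2\pi}\sin x .$$

The Appendix proves

$$
|f_4(\pi\Delta)|\le\Delta\quad\text{for }\Delta\ge\tfrac13,\text{ with equality only at }\Delta=1, \tag{19}
$$

$$
|f_2(\pi\Delta)|<\Delta\quad\text{for }0<\Delta\le\tfrac23. \tag{20}
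$$

Thus $L_4$ decreases by at least $2(q-\beta)\Delta$ on flights with $\Delta\ge\frac13$. The same holds for $L_2$ on flights with $\Delta\le\frac23$. It remains to exclude motions that keep alternating between short and long flights.

### 6.2 Short and long flights

**Lemma 2.** *After one flight with $\Delta\le\frac13$, all later flights have $\Delta\le\frac23$.*

*Proof.* Put

$$
Z_1=4+2\pi i-(1-q)\frac{9+3\sqrt3\,i}2,\qquad Z_2=4-2\pi i-(1+q)\frac{9+3\sqrt3\,i}4 .
$$

If a flight with $\Delta\le\frac13$ ends at $b$, then (M) gives $W^-\le W^-(b-\frac13,b)$. By (2), just after this flight,

$$
L_4\le\frac{1-q}3+\gamma\operatorname{Im}\big(Z_1e^{2\pi ib}\big)\le\frac{1-q}3+\gamma|Z_1|=:\ell_1 .
$$

If a flight with $\Delta>\frac23$ starts at $a$, then $W^+>W^+(a,a+\frac23)$. At the start of this flight,

$$
L_4>\frac{2(1+q)}3+\gamma\operatorname{Im}\big(Z_2e^{2\pi ia}\big)\ge\frac{2(1+q)}3-\gamma|Z_2|=:\ell_2 .
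$$

The Appendix shows that

$$
\gamma\big(|Z_1|+|Z_2|\big)<q+\tfrac13, \tag{21}
$$

which means $\ell_1<\ell_2$.

A flight with $\Delta\le\frac13$ ends with $L_4\le\ell_1$. Any other flight does not increase $L_4$, by (18) and (19). So after the first short flight we always have $L_4\le\ell_1<\ell_2$, and no flight with $\Delta>\frac23$ can start. ∎

### 6.3 The stopping time

*Proof of Theorem 4.* Let $\beta<q$. Since $L_4$ is bounded below, not all flights can have $\Delta>\frac13$. Let the first flight with $\Delta\le\frac13$ start at $T_n$.

We use $L_4$ before $T_n$ and, by Lemma 2, $L_2$ afterwards. For every $N\ge n$ this gives

$$
2(q-\beta)(T_N-T_0)\le\big[L_4(0)-L_4(n)\big]+\big[L_2(n)-L_2(N)\big],
$$

where the arguments are impact numbers. The terms satisfy
$$L_4(0)\le(1+q)W_0+q\beta+4\gamma,\qquad L_2(n)-L_4(n)\le2\gamma,\qquad -L_2(N)\le q\beta+2\gamma .$$
Their sum is at most $(1+q)W_0+4\beta$.

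The impact times therefore accumulate within the time (17). Then $\Delta_j\to0$, so $W_j^\pm\to0$, and the ball stays on the table because $\varphi''\ge0$.

Now let $\beta=q$ and consider a cycle. If some flight had $\Delta\le\frac13$, then by Lemma 2 all flights would have $\Delta\le\frac23$. By (20), $L_2$ would strictly decrease, which is impossible on a cycle. Hence all flights have $\Delta>\frac13$, and $L_4$ is nonincreasing, hence constant. By (19) every flight has $\Delta=1$, so the cycle is the fixed point. ∎

In terms of (6), for $0<\gamma\le\gamma_d$ and $p\neq k$, Theorem 4 gives
$$R_{cr}(\gamma)>\frac{1-2\pi\gamma}{1+2\pi\gamma}.$$
The right side is the value of $R_{cr}$ for $p=k=1$.

## 7 Summary

For $\gamma\le\gamma_d$, the onset of cycles of every type in $\mathcal M_S$ is given by the minimax formula (6), which is a necessary and sufficient condition. Birth in a tangent bifurcation, observed numerically in [5] for a few cycles at one value of $R$, is proved for every coprime $(p,k)$ and all but finitely many such amplitudes. The critical amplitudes obey the explicit laws (11) and (13). Condition (16) is the exact criterion for global rest.

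Theorem 1 uses $R$ as the bifurcation parameter and does not extend to $\gamma>\gamma_d$. Nondegeneracy of the bifurcation is proved only in the regimes of Theorems 2 and 3. We do not know whether the finite exceptional sets in Theorem 1(c) are empty, and the grazing attractor of [5] is not treated here.

## Appendix. Three inequalities

**Proof of (19).** Put $x=\pi\Delta$, so that $f_4=\cos x+(2/\pi-1/x)\sin x$. For $0\le t\le\pi/2$ we use
$$2t/\pi\le\sin t\le t,\qquad \sin t\ge t-t^3/6,\qquad \cos t\le1-4t^2/\pi^2 .$$

*Case $\pi/3\le x\le\pi/2$.* With $t=\pi/2-x$ we have $f_4=\sin t-\frac{2t}\pi\frac{\sin x}x$. Hence
$$0\le f_4\le\frac\pi6\Big(1-\frac4{\pi^2}\Big)<\frac13\le\frac x\pi .$$

*Case $\pi/2\le x<\pi$.* Here $f_4\le1/\pi<x/\pi$. With $t=\pi-x$,
$$
-f_4=\cos t-\frac{\sin t}\pi+\frac{t\sin t}{\pi(\pi-t)}\le1-\frac t\pi-t^2\Big(\frac4{\pi^2}-\frac1{12}-\frac2{\pi^2}\Big)<\frac x\pi .
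$$

*Case $\pi<x\le3\pi/2$.* With $t=x-\pi$,
$$
0\le-f_4=\cos t+\frac{\sin t}\pi+\frac{t\sin t}{\pi(\pi+t)}\le1+\frac t\pi-\frac{3t^2}{\pi^2}<\frac x\pi .
$$

*Case $x\ge3\pi/2$.* Here $|f_4|\le(1+4/\pi^2)^{1/2}<3/2\le x/\pi$.

Finally, $f_4(\pi)=-1$. ∎

**Proof of (20).** Let $0<x\le2\pi/3$. Since $\cos x\le(\sin x)/x$, we have $f_2\le(\sin x)/\pi<x/\pi$.

For the lower bound we use $x^2<4.4$:
$$
\frac{\sin x-x\cos x}{x^2}=\int_0^1s\sin(xs)\,ds\le\frac x3-\frac{x^3}{30}+\frac{x^5}{840}\le\frac x3-\frac{x^3}{36}\le\frac49 .
$$
On the other hand,
$$
\frac1\pi\Big(1+\frac{\sin x}x\Big)\ge\frac1\pi\Big(1+\frac{3\sqrt3}{4\pi}\Big)>0.449>\frac49 .
$$
Together these give $-f_2<x/\pi$. ∎

**Proof of (21).** The function $M(q)=|Z_1|+|Z_2|$ is convex, since $Z_1$ and $Z_2$ are affine in $q$. Direct evaluation gives
$$M(0)<3.72+7.79,\qquad M(1/\pi)<4.61+8.07,\qquad M(1)<7.45+8.90 .$$

For $q\le1/\pi$ we have $M<12.7$ and $\gamma\le q/2\pi$. Hence
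$$\gamma M\le2.03\,q\le q+\frac{1.03}\pi<q+\frac13 .$$

For $q\ge1/\pi$ we use $\gamma\le\gamma_d$. By convexity it suffices to check the two endpoints:
$$\gamma_dM(1/\pi)<0.644<\frac1\pi+\frac13,\qquad \gamma_dM(1)<0.83<\frac43 .\qquad∎$$

## References

1. P.J. Holmes, The dynamics of repeated impacts with a sinusoidally vibrating table, J. Sound Vib. **84**, 173–189 (1982).
2. A.C.J. Luo, R.P.S. Han, The dynamics of a bouncing ball with a sinusoidally vibrating table revisited, Nonlinear Dyn. **10**, 1–18 (1996).
3. J.M. Luck, A. Mehta, Bouncing ball with a finite restitution: chattering, locking, and chaos, Phys. Rev. E **48**, 3988 (1993).
4. J.J. Barroso, M.V. Carneiro, E.E.N. Macau, Bouncing ball problem: stability of the periodic modes, Phys. Rev. E **79**, 026206 (2009).
5. A. Okniński, B. Radziszewski, Bouncing ball dynamics: simple model of motion of the table and sinusoidal motion, Int. J. Non-Linear Mech. **65**, 226–235 (2014); arXiv:1302.0369.
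6. Y. Okishio, H. Ito, H. Kitahata, Local bifurcation structure of a bouncing ball system with a piecewise polynomial function for table displacement, arXiv:2004.10633.
7. S. Marò, Some remarks on the periodic motions of a bouncing ball, arXiv:2207.14013.
8. R.I. Leine, T.F. Heimsch, Global uniform symptotic attractive stability of the non-autonomous bouncing ball system, Physica D **241**, 2029–2041 (2012).
9. Y. Or, A.R. Teel, Zeno stability of the set-valued bouncing ball, IEEE Trans. Automat. Control **56**, 447–452 (2011).
10. S.B. Angenent, Monotone recurrence relations, their Birkhoff orbits and topological entropy, Ergodic Theory Dynam. Systems **10**, 15–41 (1990).
11. D.C. Kaspar, M. Mungan, Exact results for a toy model exhibiting dynamic criticality, arXiv:1311.5975.
12. J.M. Greene, I.C. Percival, Hamiltonian maps in the complex plane, Physica D **3**, 530–548 (1981).
13. V.I. Arnold, Remarks on the perturbation theory for problems of Mathieu type, Russian Math. Surveys **38**(4), 215–233 (1983).
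14. M.-C. Arnaud, J.E. Massetti, A. Sorrentino, On the fragility of periodic tori for families of symplectic twist maps, arXiv:2202.00313.
15. C. Fierobe, A. Sorrentino, On the existence of periodic invariant curves for analytic families of twist maps and billiards, arXiv:2407.17090.
16. D.L. Hitzl, F. Zele, An exploration of the Hénon quadratic map, Physica D **14**, 305–326 (1985).
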